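\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\oeps}{\overline{\epsilon}}
\newcommand{\oa}{\overline{\alpha}}
\newcommand{\ob}{\overline{\beta}}

\begin{document}
\title{A Short Proof of the Dual Capacity Bound for Noisy Runlength
Constrained Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Thangaraj's dual bound on the capacity of a memoryless channel with
runlength constrained binary input is revisited. It states that if a
Markov test distribution gives all cycles of the state diagram the same
metric per edge, then capacity is at most that value. A short,
self-contained proof is given for discrete and continuous outputs. The
test distribution is applied to one channel use at a time, and the input
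is extended to a closed walk. No distribution on output blocks,
cycle-extraction procedure or finiteness assumption is needed. The same
argument gives an explicit bound at finite blocklength, which remains
valid under sufficiently delayed feedback.
\end{abstract}

\section{Introduction}
Recording systems often restrict the number of zeros between successive
ones in the stored sequence \cite{MRS}. The capacity of such a constraint
is classical when there is no noise, but no general formula is known for
noisy channels. Good upper bounds come from the dual method
\cite{Topsoe}, in which the unknown output distribution is replaced by a
test distribution. Vontobel and Arnold \cite{VA} applied the method to
constrained inputs using Markov test distributions. Thangaraj
\cite[Theorem~1]{T} showed that, when all cycles of the state diagram
have the same length-normalized metric, this number bounds the capacity.
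The bounds in \cite{T} for constrained erasure, symmetric and Gaussian
channels all rest on that theorem.

The proof in \cite[Sections IV-A to IV-E]{T} begins with the dual bound
for a block of $N$ channel uses. It expands an $N$-letter relative
entropy into an initial term, assumed finite, and the metric of a walk.
An iterative procedure then separates the walk into cycles and a leftover
path, whose metric and length are discarded as $o(N)$ terms. Kazemi,
Duman and G\"und\"uz \cite{KDG} take the same route for inputs with a
cost. They also state the bound as a maximum over cycles, a form they
attribute to \cite{T}. Huleihel \emph{et al.} \cite{HSPKS} treat more
general finite-state channels, with finite alphabets and strictly
positive test distributions. They turn the $N$-letter dual bound into a
dynamic program and evaluate it through the Bellman equation.

This note keeps the state diagram and metric of \cite{T} and makes two
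changes to the argument. First, the chain rule is applied \emph{before}
the test distribution is introduced. The first few outputs then cost at
most one bit each, and no initial distribution or $N$-letter relative
entropy appears. Second, the walk of the input is \emph{lengthened} until
it closes. Metrics are nonnegative, so this preserves an upper bound, and
there is no leftover path to estimate. Closed walks are settled by
looking at a shortest counterexample.

The tools are standard, and the contribution is the short proof obtained
by combining them. The information identity used is Tops{\o}e's
\cite{Topsoe}. Applying it after the chain rule is familiar from fading
channels \cite{LM,KL}. The reduction of closed walks to cycles is
folklore in the study of cycle means \cite{Karp}, and a similar reduction
is used for the output power of intersymbol interference channels in
\cite{SPS}. Joining constrained sequences by a few extra bits is routine
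in constrained coding \cite{MRS}. All these steps are proved below, from
the elementary properties of mutual information and relative entropy.

Definitions are collected in Section~\ref{sec:notation}. The bounds are
stated in Section~\ref{sec:bounds} and proved in
Section~\ref{sec:proofs}. Section~\ref{sec:remarks} compares the proof
with the original one.

\section{Notation and Definitions}
\label{sec:notation}
The setting is that of \cite{T}. We write $v_{[a:b]}=(v_a,\ldots,v_b)$,
which is empty if $a>b$, and $v^N=v_{[1:N]}$. Logarithms have base 2, and
$\overline{x}=1-x$. The length $l(w)$ of a walk $w$ in a directed graph
is its number of edges. A walk $(v_1,\ldots,v_{l+1})$ with $l\ge1$ is
\emph{closed} if $v_{l+1}=v_1$. It is a \emph{cycle} if, in addition,
$v_1,\ldots,v_l$ are distinct.

\subsection{Runlength-constrained channels}
Let $0\le d<k\le\infty$. The $(d,k)$ constraint is described by a labeled
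directed graph $G_{d,k}$. For finite $k$, its states are $0,\ldots,k$,
with an edge $i\to i+1$ labeled 0 for $i<k$, and an edge $i\to0$ labeled
1 for $i\ge d$. For $k=\infty$, it consists of a cycle
$0\to1\to\cdots\to d\to0$ labeled $10^d$ and a loop labeled 0 at state 0.
In both cases, every state can be reached from every other. A binary
sequence is \emph{valid} if it labels a walk in $G_{d,k}$, and
$\cX^N_{d,k}$ is the set of valid sequences of length $N$.

The channel is memoryless with binary input, output alphabet $\cY$ and
transition law $p_{Y|X}$. If $\cY$ is continuous, distributions on $\cY$
are densities and sums over $\cY$ are integrals. The $N$-letter capacity
and the capacity are
\[
C^N_{d,k}(p_{Y|X})=\max I(X^N;Y^N),\qquad
C_{d,k}(p_{Y|X})=\lim_{N\to\infty}\frac1N C^N_{d,k}(p_{Y|X}),
\]
where the maximum is over all distributions of $X^N$ on $\cX^N_{d,k}$.

\subsection{State diagram with memory $\mu$}
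Fix a positive integer $\mu$, with $\mu\ge k$ if $k$ is finite and
$\mu\ge d$ otherwise. Thus $G_{d,k}$ has at most $\mu+1$ states. The
graph $G^\mu_{d,k}$ has vertex set $\cX^\mu_{d,k}$, and each valid
sequence $x^{\mu+1}$ is an edge from $x_{[1:\mu]}$ to $x_{[2:\mu+1]}$.
For $N\ge\mu$, a valid sequence $x^N$ traces a walk $w(x^N)$ of length
$N-\mu$ in $G^\mu_{d,k}$, with edges $x_{[n-\mu:n]}$ for $\mu<n\le N$.

\subsection{Test distributions and metrics}
A Markov test distribution of memory $\mu$ assigns a distribution
$q(\,\cdot\,|y^\mu)$ on $\cY$ to each $y^\mu\in\cY^\mu$. It gives the
edge $x^{\mu+1}$ the metric
\begin{equation}
T_q(x^{\mu+1})=\sum_{y^\mu\in\cY^\mu}
\Bigl(\prod_{i=1}^\mu p_{Y|X}(y_i|x_i)\Bigr)
D\bigl(p_{Y|X}(\,\cdot\,|x_{\mu+1})\,\|\,q(\,\cdot\,|y^\mu)\bigr)
\ \in[0,\infty],
\label{eq:metric}
\end{equation}
where $D$ is relative entropy and $0\cdot\infty=0$. The metric $T_q(w)$
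of a walk $w$ is the sum of its edge metrics, counted with multiplicity.

\section{Upper bounds}
\label{sec:bounds}
The last assertion of the following theorem is Theorem~1 of \cite{T}.

\begin{theorem}[Dual bound]
\label{thm:main}
Let $q$ be a Markov test distribution of memory $\mu$, and let
$t\in[0,\infty]$ satisfy $T_q(c)\le t\,l(c)$ for every cycle $c$ of
$G^\mu_{d,k}$. Then
\begin{equation}
C^N_{d,k}(p_{Y|X})\le\mu+(N+\mu)\,t\qquad\text{for all }N\ge\mu,
\label{eq:main}
\end{equation}
and hence $C_{d,k}(p_{Y|X})\le t$. In particular, if $T_q(c)/l(c)$ has
the same value for all cycles $c$, then $C_{d,k}(p_{Y|X})$ is at most
that value.
\end{theorem}

Optimizing the test distribution gives Corollary~2 of \cite{T}.

\begin{cor}
\label{cor:opt}
For any family $Q$ of Markov test distributions of memory $\mu$,
\[
C_{d,k}(p_{Y|X})\le\inf\bigl\{t:\text{ some }q\in Q\text{ has }
T_q(c)=t\,l(c)\text{ for all cycles }c\text{ of }G^\mu_{d,k}\bigr\}.
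\]
\end{cor}

The proof evaluates the metric on only $\mu+1$ channel uses at a time.
For this reason it also covers feedback with delay $\mu+1$. Other bounds
for delayed feedback, obtained by enlarging the channel state, are given
in \cite{HSPK}.

\begin{cor}[Delayed feedback]
\label{cor:fb}
Let $q$ and $t$ be as in Theorem~\ref{thm:main}, and let $N\ge\mu$.
Suppose that each $X_n$ is a function of a message $M$ and of
$Y^{n-\mu-1}$, and that $X^N$ is always valid. Then
$I(M;Y^N)\le\mu+(N+\mu)\,t$.
\end{cor}

\section{Proofs and Computations}
\label{sec:proofs}
We may assume that $t$ is finite, since the bounds are trivial otherwise.

\subsection{Bounding one channel use}
\label{sec:one}
Let $X^N$ have any distribution on $\cX^N_{d,k}$, and let $\mu<n\le N$.
Given $(X^N,Y^{n-1})$, the output $Y_n$ has distribution
$p_{Y|X}(\,\cdot\,|X_n)$. Write $r_n(\,\cdot\,|Y^{n-1})$ for its
distribution given $Y^{n-1}$ alone. Then
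\begin{align}
\E\,T_q(X_{[n-\mu:n]})
&\overset{(a)}{=}\E\log\frac{p_{Y|X}(Y_n|X_n)}{q(Y_n|Y_{[n-\mu:n-1]})}
\nonumber\\
&\overset{(b)}{=}I(X^N;Y_n|Y^{n-1})
+\E\,D\bigl(r_n(\,\cdot\,|Y^{n-1})\,\|\,q(\,\cdot\,|Y_{[n-\mu:n-1]})\bigr)
\ \ge\ I(X^N;Y_n|Y^{n-1}).
\label{eq:one}
\end{align}
Here $(a)$ is the definition \eqref{eq:metric}, and $(b)$ comes from
multiplying and dividing by $r_n(Y_n|Y^{n-1})$. Every term is an averaged
relative entropy, so the identities hold in $[0,\infty]$.

\subsection{Closing the walk}
\label{sec:close}
Every closed walk $w$ in $G^\mu_{d,k}$ satisfies $T_q(w)\le t\,l(w)$.
Indeed, a shortest counterexample $(v_1,\ldots,v_{l+1})$ is not a cycle,
so $v_i=v_j$ for some $i<j\le l$. Its edges split into the two shorter
closed walks $(v_i,\ldots,v_j)$ and
$(v_1,\ldots,v_i,v_{j+1},\ldots,v_{l+1})$, and adding the inequalities
for these gives a contradiction.

Now let $x^N$ be valid, with $N\ge\mu$. In $G_{d,k}$, follow a walk
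labeled $x^N$, return to its starting state in at most $\mu$ steps, and
repeat its first $\mu$ edges. The labels form a valid sequence
$x^Nz\,x^\mu$, where $z$ has at most $\mu$ bits.\footnote{As in the state
diagrams of \cite{T}, the limit $k$ applies also to the zero runs at the
two ends of a sequence. If those runs are left unrestricted, take
$z=0^\mu$. Any $\mu+1$ consecutive bits of $x^Nz\,x^\mu$ are then valid,
which is all that is needed.} This sequence begins and ends with $x^\mu$,
so its walk in $G^\mu_{d,k}$ is closed and has length at most $N+\mu$.
Since metrics are nonnegative,
\begin{equation}
T_q\bigl(w(x^N)\bigr)\le T_q\bigl(w(x^Nz\,x^\mu)\bigr)\le(N+\mu)\,t.
\label{eq:close}
\end{equation}

\subsection{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:opt}}
The input is binary, so $I(X^N;Y^\mu)=I(X^\mu;Y^\mu)\le\mu$. By the chain
rule, \eqref{eq:one} and \eqref{eq:close},
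\begin{equation}
I(X^N;Y^N)=I(X^N;Y^\mu)+\sum_{n=\mu+1}^N I(X^N;Y_n|Y^{n-1})
\le\mu+\E\,T_q\bigl(w(X^N)\bigr)\le\mu+(N+\mu)\,t.
\label{eq:sum}
\end{equation}
This proves \eqref{eq:main}, and dividing by $N\to\infty$ gives
$C_{d,k}(p_{Y|X})\le t$. Corollary~\ref{cor:opt} follows by taking the
infimum.\hfill$\square$

\subsection{Proof of Corollary~\ref{cor:fb}}
Given $(M,Y^{n-\mu-1})$, the inputs $X_{[n-\mu:n]}$ are fixed, and the
corresponding outputs have distribution
$\prod_{i=n-\mu}^n p_{Y|X}(y_i|X_i)$. So step $(a)$ of \eqref{eq:one} is
unchanged. Given $(M,Y^{n-1})$, the output $Y_n$ has distribution
$p_{Y|X}(\,\cdot\,|X_n)$. So step $(b)$ holds with $I(M;Y_n|Y^{n-1})$.
Finally, $X^\mu$ is a function of $M$, which gives
$I(M;Y^\mu)=I(X^\mu;Y^\mu)\le\mu$. Hence \eqref{eq:sum} holds with $M$ as
the first argument of each mutual information.\hfill$\square$

\subsection{Example: binary erasure channel}
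To illustrate the statements, take the $(1,\infty)$ constraint, $\mu=1$
and erasure probability $\epsilon<1$. Let $\beta\in(0,1)$ solve
$\beta^{2\oeps}=\ob$, and put $\alpha=1/(2-\beta)$. With rows and columns
ordered $0,?,1$, the test distribution found in \cite{T} is
\[
q(y_2|y_1)=\begin{bmatrix}
\beta\,\oeps&\epsilon&\ob\,\oeps\\
\alpha\,\oeps&\epsilon&\oa\,\oeps\\
\oeps&\epsilon&0
\end{bmatrix}.
\]
Its edge metrics are
\[
T_q(00)=\oeps^{\,2}\log\frac1\beta+\epsilon\oeps\log\frac1\alpha,\qquad
T_q(01)=\oeps^{\,2}\log\frac1{\ob}+\epsilon\oeps\log\frac1{\oa},\qquad
T_q(10)=\epsilon\oeps\log\frac1\alpha .
\]
Since $\oa/\alpha=\ob$, we have
$T_q(01)+T_q(10)-2T_q(00)=\oeps\log(\beta^{2\oeps}/\ob)=0$. Both cycles
of $G^1_{1,\infty}$ therefore have normalized metric $t=T_q(00)$, which
is the bound of \cite[Theorem~3(1)]{T}. By Corollary~\ref{cor:fb}, $N$
channel uses carry at most $1+(N+1)t$ bits of mutual information, even
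if the encoder knows $Y^{n-2}$ when it chooses $X_n$.

\section{Concluding remarks}
\label{sec:remarks}
The dual bound is the combination of the two inequalities \eqref{eq:one}
and \eqref{eq:close}. The first replaces the block dual bound, the choice
of an initial distribution, and the expansion of the block relative
entropy in \cite[Sections IV-A and IV-B]{T}. The second replaces the
cycle-extraction procedure and the asymptotic estimates of metric and
length in \cite[Sections IV-C and IV-D]{T}. Test distributions with
zeros, such as the one in the example, and continuous outputs need no
separate treatment.

The runlength constraint enters only through the short return walk in
Section~\ref{sec:close}. The proof therefore applies to any binary
constraint whose memory-$\mu$ state diagram is strongly connected. If
that diagram has diameter $\Delta$, the bound on the $N$-letter capacity
is $\mu+(N-\mu+\Delta)\,t$.

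\end{document}
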